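\documentclass[a4paper,oneside]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{{\bf Differential constraints for multi-solitons and the integrability of evolution PDEs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence of multi-soliton solutions in closed form is shown to be equivalent to symmetry integrability. The result holds for every scalar evolution equation of order $n\ge2$ in one space variable that is regular at a constant solution and has a polynomial, rational or, more generally, differentially algebraic right-hand side. Such an equation has an infinite hierarchy of higher symmetries if and only if, for a single $N\ge 5n+106$, its generic $N$-soliton solution satisfies an algebraic differential constraint. The order and the degree of the constraint are arbitrary, and no bilinear form, Lax pair or homogeneity is assumed. The number of solitons in the test must grow linearly with $n$.
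\end{abstract}

\section{Introduction}

A differential constraint for an evolution equation
\begin{equation}\label{eq}
u_t=F(u_0,u_1,\dots,u_n),\qquad u_j=\partial_x^ju,
\end{equation}
is an ordinary differential equation (ODE) in $x$ whose set of solutions is preserved by the evolution. On this set the PDE reduces to finitely many ODEs. Constraints always exist in abundance \cite{Olver}, so the real question is which equations have constraints that can be written down. De Vecchi and Morando \cite{DM} showed how to enlarge an explicit constraint for \eqref{eq} so that it survives certain time-dependent or stochastic perturbations. Their method needs an initial constraint, and for the KdV equation they take an ODE satisfied by one soliton. In this paper we determine for which equations there are explicit constraints containing many solitons.

Suppose that $F(0)=0$ and that the linear part $\omega(\partial_x)u$ of $F$ has order $n\ge2$. For almost all $k\in\C^N$, equation \eqref{eq} has a unique solution of the form
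$$U_N=z_1+\dots+z_N+\text{(terms of higher degree in $z$)},\qquad z_i=e^{k_ix+\omega(k_i)t}.$$
For the classical soliton equations this series can be summed, and it gives the $N$-soliton solution \cite{Rosales}. We ask when it can be summed in a very weak sense, namely when
\begin{equation}\label{ode}
P(U_N,\partial_xU_N,\dots,\partial_x^MU_N)=0
\end{equation}
for some $M$ and some nonzero polynomial $P$. Hirota's formulas \cite{Hirota} have this property. So does every function built from elementary, elliptic or Painlev\'e functions by algebraic operations, composition, inversion and integration.

Our main result, Theorem \ref{main}, is the following. \emph{If \eqref{ode} holds for one $N\ge5n+106$ and one generic $k$, then \eqref{eq} has commuting symmetries of all the orders $7,13,19,\dots$. Conversely, if $F$ is differentially algebraic and has symmetries of arbitrarily high order, then \eqref{ode} holds for every $N$.} The symmetries are formal power series in finitely many $u_j$. When $F=u_n+f(u_0,\dots,u_{n-1})$ is a polynomial, we obtain infinitely many polynomial symmetries.

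The existence of multi-solitons and the existence of higher symmetries are two standard definitions of integrability (see \cite{Hietarinta,MNW}). The passage from symmetries to constraints goes back to Novikov \cite{Novikov} and Lax \cite{Lax}. We know of no earlier general theorem in the opposite direction. The work on Hirota's conditions \cite{NZ,Hietarinta} starts from a bilinear form and produces further solitons. This includes Shi's recent proof that three solitons suffice for irreducible bilinear symbols \cite{Shi}. The theorems of Sanders and Wang \cite{SW} and of Chen \cite{Chen} produce a hierarchy, but they assume that one higher symmetry is given. Closest to our point of view is the work of Zakharov and Schulman \cite{ZS}. Following Poincar\'e, they showed that an additional conservation law forces scattering amplitudes to vanish on non-degenerate resonant manifolds.

These amplitudes are the residues of the coefficients of $U_N$, viewed as rational functions of $k$. We first show that \eqref{ode} confines the resonances with nonzero residue to a plane curve. The main step is to show that one nonzero amplitude involving enough waves generates a family of such resonances which lies on no curve. For this we send a test wave around two closed cycles of resonances. Finally, when the amplitudes vanish, we determine the possible two-wave interactions and construct the symmetries degree by degree.

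Section \ref{prel} introduces the soliton series and its resonances. Section \ref{constraints} relates the series to differential constraints, and Section \ref{propagation} deals with the propagation of resonances. The main theorem is proved in Section \ref{building}, and examples are given in Section \ref{examples}. Two lemmas on quadratic terms are deferred to the Appendix.

\section{Preliminaries}\label{prel}

\subsection{Evolution vector fields and symbols}

Let $\mathcal F=\bigcup_M\C[[u_0,\dots,u_M]]$ and $D=\sum_ju_{j+1}\partial_{u_j}$. For $G\in\mathcal F$ we write
$$G_j=\partial_{u_j}G,\qquad G_*=\sum_jG_jD^j,\qquad V_G=\sum_jD^j(G)\partial_{u_j}.$$
The commutator of evolution vector fields induces the bracket $[F,G]=V_F(G)-F_*(G)$.

\begin{definition}
A series $G\in\C[[u_0,\dots,u_M]]$ is \emph{regular of order $M$} if $G(0)=0$ and $G_M(0)\ne0$. Its \emph{dispersion law} is $\sum_jG_j(0)\xi^j$. A series is \emph{differentially algebraic} if its partial derivatives of all orders generate a field of finite transcendence degree over $\C$. A \emph{symmetry} of $F$ is a $G\in\mathcal F$ with $[F,G]=0$. We call $F$ \emph{integrable} if it has regular symmetries of arbitrarily high order.
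\end{definition}

Throughout, $F$ is regular of order $n\ge2$. Rescaling time, we take its dispersion law $\omega$ monic. Let $\Bbbk\subset\C$ be the algebraic closure of the countable field generated by the coefficients of $F$. Complex numbers are called \emph{independent} if they are algebraically independent over $\Bbbk$. A point $k\in\C^N$ is \emph{generic} if its entries are independent. Almost every real or complex $k$ is generic.

Given wave numbers $k=(k_1,\dots,k_N)$ and a polynomial $\Omega$, put $\partial_\Omega=\sum_i\Omega(k_i)z_i\partial_{z_i}$. We let $D$ act on series in $z$ as $\sum_ik_iz_i\partial_{z_i}$, and we write $G[W]=G(W,DW,\dots)$. The \emph{$r$-th symbol} of $G$ is the coefficient of $z_1\cdots z_r$ in $G[z_1+\dots+z_r]$. This is the Gel'fand--Dikii transform (see \cite{MNW}). It identifies the forms of degree $r$ in $u_0,\dots,u_M$ with the symmetric polynomials in $r$ variables of degree at most $M$ in each variable. The symbols of $F$ are denoted by $a_r$.

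\subsection{The soliton series}

For $m\in\N^N$ with $|m|\ge2$ consider the polynomial of degree $n$
$$\Delta_m(k)=m\cdot\omega(k)-\omega(m\cdot k),\qquad\text{where } m\cdot\omega(k)=\sum_im_i\omega(k_i).$$
The \emph{$N$-soliton series} is the solution $U=U_N=\sum_{m\neq0}c_m(k)z^m$ of $\partial_\omega U=F[U]$ with $c_m=1$ for $|m|=1$. Its coefficients lie in $\Bbbk(k)$ and are determined by
\begin{equation}\label{rec}
\Delta_mc_m=\sum_{q\ge2}\frac1{q!}\sum_{m^1+\dots+m^q=m}a_q(m^1\cdot k,\dots,m^q\cdot k)\,c_{m^1}\cdots c_{m^q}=:R_m .
\end{equation}
The denominator of $R_m$ divides a product of polynomials $\Delta_{m'}$ with $m'<m$, that is, $m'\le m$ entrywise and $m'\ne m$. When $m=(1,\dots,1)$ has $r$ entries we write $\Delta_r,A_r,R_r$ for $\Delta_m,c_m,R_m$, and we call the variables $\xi_1,\dots,\xi_r$. For a subset $T$ of the variables, $\Delta_T$ means $\Delta_{|T|}$ evaluated on $T$.

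A point $k\in\C^N$ is \emph{non-resonant} if no $\Delta_m(k)$ vanishes. At such a point we say that $U_N$ is \emph{algebraically constrained} if $P[U_N]=0$ for some nonzero polynomial $P\in\C[u_0,\dots,u_M]$.

\begin{remark}
Suppose that $F$ converges, $k$ is non-resonant and all $\operatorname{Re}k_i>0$. Then $|\Delta_m|/|m|^n$ is bounded below, and the method of majorants applied to $\sum|m|^n|c_m|z^m$ shows that $U_N$ converges. It thus defines a true solution for $x$ near $-\infty$. For generic $k$ the exponents $m\cdot k$ are distinct, so $P[U_N]=0$ is equivalent to \eqref{ode} at any one time.
\end{remark}

\subsection{Resonances}

The irreducibility argument in the next lemma is due to Beukers (see \cite{MNW}).

\begin{lemma}\label{irr}
If $m$ has at least four nonzero entries, then $\Delta_m$ is irreducible and divides no $\Delta_{m'}$ with $m'\ne m$. The polynomial $\Delta_3$ is squarefree. Its irreducible factors involve all three variables, except for the factors $\xi_i+\xi_j$, which occur exactly when $\omega$ is odd.
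\end{lemma}
\begin{proof}
Let $m$ have $d$ entries, all nonzero. The top form $\sum m_ik_i^n-(m\cdot k)^n$ defines a hypersurface in $\mathbb P^{d-1}$. Its singular points satisfy $k_i^{n-1}=(m\cdot k)^{n-1}$ for all $i$, so they are finite in number. A repeated factor with $d\ge3$, or two factors with $d\ge4$, would give a singular curve.

If $d\ge4$ and $\Delta_m$ divides $\Delta_{m'}$, the two are proportional. The coefficients of $k_i^{n-1}k_j$ give $m'=\tau m$, and those of $k_i^n$ then give $\tau^n=\tau$. Hence $m'=m$.

On a component of $\Delta_3=0$ whose equation does not involve $\xi_3$, the difference $\omega(\xi_3+\xi_1+\xi_2)-\omega(\xi_3)$ is constant in $\xi_3$. Thus the component is $\xi_1+\xi_2=0$, and $\omega(\xi_1)+\omega(-\xi_1)=0$. The converse is clear.
\end{proof}

\begin{definition}
A multi-index $m$ with at least four nonzero entries is \emph{active} if $c_m$ has a pole along $\Delta_m=0$, that is, if $R_m$ does not vanish identically there. For $r\ge3$, an irreducible factor of $\Delta_r$ is \emph{essential} if it involves all the variables. A pole of $A_r$ along such a factor is an \emph{essential pole}.
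\end{definition}

For $r\ge4$, the function $A_r$ has an essential pole exactly when $(1,\dots,1)$ is active.

\section{Differential constraints and multi-solitons}\label{constraints}

\subsection{From the constraint to the soliton series}

As in \cite{DM}, a constraint is a finite dimensional submanifold $\{G=DG=\dots=0\}$ of the infinite jet space to which $V_F$ is tangent. We consider its germ at the origin.

\begin{definition}
A regular $G\in\mathcal F$ is a \emph{differential constraint} for $F$ if $V_F(G)$ is a finite sum $\sum_jB_jD^j(G)$ with $B_j\in\mathcal F$. The roots of its dispersion law are its \emph{exponents}.
\end{definition}

\begin{proposition}\label{contains}
Let $k$ be non-resonant, and let $k_1,\dots,k_N$ be exponents of a differential constraint $G$. Then $G[U_N]=0$. If $G$ is differentially algebraic, then $U_N$ is algebraically constrained.
\end{proposition}
\begin{proof}
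Comparing linear terms in the definition gives $\sum_jB_j(0)\xi^j=\omega(\xi)$. The series $W=G[U]$ has no terms of degree less than two, and $\partial_\omega W=\sum_jB_j[U]D^jW$. A coefficient $W_m$ of lowest degree would satisfy $\Delta_mW_m=0$. Hence $W=0$.

Let $M$ be the order of $G$. Consider the field generated by $U,\dots,D^MU$ and by the values on $U$ of all partial derivatives of $G$. It has finite transcendence degree. It is closed under $D$, because $D(G[U])=0$ can be solved for $D^{M+1}U$. So the $D^jU$ are algebraically dependent.
\end{proof}

\subsection{A necessary condition for algebraic constraints}

The following proof adapts the recursion of Hurwitz \cite{Hurwitz} for power series solutions of algebraic ODEs. The constraint $P$ may be singular at the origin.

\begin{proposition}\label{curve}
Suppose that $U_N$ is algebraically constrained at a generic point. Regard the wave numbers as indeterminates and write them as $(k,\lambda)$, with $k=(k_1,\dots,k_{N-1})$. Then the points $(m\cdot k,\,m\cdot\omega(k))$ for which $(m,1)$ is active lie on a plane algebraic curve over $\overline{\C(k)}$.
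\end{proposition}
\begin{proof}
The condition $P[U]=0$ is linear in the coefficients of $P$. By genericity it therefore holds identically in $(k,\lambda)$ for some $P\ne0$ with coefficients in $\C[k,\lambda]$. Choose $P$ of least degree in the $u_j$, so that some $P_j[U]$ is nonzero.

Order the monomials in $z$ by giving the $z_i$ positive weights that are linearly independent over $\mathbb Q$. Let $z^{m^0}$ be the first monomial occurring in some $P_j[U]$, and let $\chi(k,\lambda,X)\ne0$ be its coefficient in $\sum_jP_j[U]X^j$.

Let $\bar m=(m,1)$ be active and come after $m^0$. This excludes only finitely many $m$. Let $\tilde U$ be the sum of the terms of $U$ that precede $z^{\bar m}$, and expand $P[U]$ around $\tilde U$. The terms of degree at least two in $U-\tilde U$ come after $z^{\bar m+m^0}$. Hence
$$\chi(k,\lambda,\lambda+m\cdot k)\,c_{\bar m}=-\text{(coefficient of $z^{\bar m+m^0}$ in $P[\tilde U]$)}.$$
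By Lemma \ref{irr}, neither the right-hand side nor a coefficient of $\chi$ has a pole along $\Delta_{\bar m}=0$. Since $c_{\bar m}$ has one, $\chi(k,\lambda,\lambda+m\cdot k)$ vanishes on this hypersurface.

Clear the denominators of $\chi$. Let $\lambda^*\in\overline{\C(k)}$ be a root of $\Delta_{\bar m}$, which has degree $n-1$ in $\lambda$. The point $(\lambda^*,\lambda^*+m\cdot k)$ lies on the curve $\chi=0$ in the $(\lambda,X)$-plane. Its image under $(\lambda,X)\mapsto(X-\lambda,\omega(X)-\omega(\lambda))$ is $(m\cdot k,m\cdot\omega(k))$. The image of the curve, together with the finitely many excluded points, is contained in a curve.
\end{proof}

\section{Propagation of resonances}\label{propagation}

\subsection{Two cycles of resonances}

Fix $\mu\in\N^d$ with $d\ge4$, all entries positive and one entry equal to $1$. Consider the oriented graph with vertices $0,1,2,3$ and edges $e=1,\dots,5$ given by
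$$0\to1,\qquad1\to2,\qquad2\to3,\qquad3\to0,\qquad3\to0 .$$
We split $k\in\C^{5d}$ into blocks $k^e\in\C^d$, and we write $\mu^e\in\N^{5d}$ for $\mu$ placed in block $e$. All walks start at the vertex $0$. The \emph{index} of a walk that uses the edge $e$ exactly $p_e$ times is $\sum_ep_e\mu^e$. Unit vectors are denoted by $1_i$.

\begin{lemma}\label{point}
There are independent numbers $\lambda_0,\dots,\lambda_3$ and a point $k^*=(k^1,\dots,k^5)$ with the following properties.
\begin{itemize}
\item[(a)] For each edge $e:v\to v'$, the entries of $k^e$ are independent and
$$\mu\cdot k^e=\lambda_{v'}-\lambda_v,\qquad\mu\cdot\omega(k^e)=\omega(\lambda_{v'})-\omega(\lambda_v).$$
\item[(b)] For $m\ne0$, we have $\Delta_{(m,1)}(k^*,\lambda_0)=0$ if and only if $m$ is the index of a walk.
\item[(c)] If $\Delta_m(k^*)=0$, then $m=m'+j1_i$, where $m'$ is the index of a closed walk of positive length and $j\in\{0,1,-1\}$. The value $j=-1$ occurs only if $\omega$ is odd.
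\end{itemize}
\end{lemma}
\begin{proof}
Choose the $\lambda_v$ and the $k_i^e$ with $i\ge3$ jointly independent. The two right-hand sides in (a) are independent, since their Jacobian is nonzero. The left-hand sides have nonzero Jacobian in $(k_1^e,k_2^e)$. So we can solve for $k_1^e,k_2^e$, and (a) holds.

The derivations $\partial/\partial k_i^e$, $i\ge3$, extend to the algebraic closure of the field of the chosen numbers. Their values on $k^e$ span the common kernel of the covectors $(\mu_i)_i$ and $(\mu_i\omega'(k_i^e))_i$. The numbers $\omega'(k_i^e)$ of one block are distinct, so no coordinate vanishes on this kernel. Hence every $k^e_i$ is transcendental over the field generated by $\Bbbk$, the $\lambda_v$ and the other blocks. In particular all $5d$ numbers $\omega'(k_i^e)$ are distinct.

Suppose that $\Delta_{(m,\iota)}(k^*,\lambda_0)=0$ with $\iota\in\{0,1\}$, and put $w=\omega'(m\cdot k^*+\iota\lambda_0)$. Applying the derivations of block $e$, we find that $(m_i^e(\omega'(k_i^e)-w))_i$ is a combination of the two covectors. Equivalently, there are numbers $p_e,q_e$ with
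$$(m_i^e/\mu_i-p_e)(\omega'(k_i^e)-w)=q_e,\qquad i=1,\dots,d.$$
If $q_e\ne0$, the $d\ge4$ independent numbers $\omega'(k_i^e)$ would lie in $\mathbb Q(p_e,q_e,w)$. So $q_e=0$. At most one of the $5d$ differences $\omega'(k_i^e)-w$ vanishes. Therefore $m=\sum_ep_e\mu^e+j1_i$ for some $i$, with $p_e\ge0$ and $j$ rational.

By (a), the relation now reads
$$\omega\Big(\sum_vr_v\lambda_v+jk^*_i\Big)=\sum_vr_v\omega(\lambda_v)+j\omega(k^*_i),$$
where $(r_0,\dots,r_3)=(\iota+p_4+p_5-p_1,\ p_1-p_2,\ p_2-p_3,\ p_3-p_4-p_5)$. This is an identity in five independent numbers. Its top form shows that at most one of $r_0,\dots,r_3,j$ is nonzero, and that this one equals $\pm1$. Thus $j$ is an integer, and so are the $p_e$, because $\mu$ has an entry $1$. Since $\sum_vr_v=\iota$, we obtain (c) and one direction of (b). The other direction follows from (a).
\end{proof}

\begin{theorem}\label{propagate}
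If $(\mu,1)$ is active, then $(m,1)$ is active whenever $m$ is the index of a walk of length $4l+1$. Consequently, for $N\ge5d+1$, the series $U_N$ is not algebraically constrained at any generic point.
\end{theorem}
\begin{proof}
Choose $\dot k\in\C^{5d}$ with $\sum_i\mu_i\dot k^e_i=0$ and $\sum_i\mu_i\omega'(k_i^e)\dot k_i^e=1$ for every $e$. We substitute
$$k=k^*+\eps\dot k,\qquad\lambda=\lambda_0+\eps\tau$$
and expand in $\C(\tau)((\eps))$. Put $w_b=\omega'(\lambda_{b\bmod4})$. If $m$ is the index of a walk of length $b\ge1$, then
\begin{equation}\label{detune}
\Delta_{(m,1)}=\eps\,\big(b+(w_0-w_b)\tau\big)+O(\eps^2).
\end{equation}
In case (c) of Lemma \ref{point} we have $j(\omega'(k_i^*)-\omega'(jk_i^*))=0$, so $\Delta_m=\eps b+O(\eps^2)$, where $b>0$ is the length of the closed walk. All other $\Delta_m$ and $\Delta_{(m,1)}$ are nonzero at $\eps=0$.

\emph{Step 1: the background.} Let $L=4|\mu|$, and let $\beta(p)$ be the number of integers in $[2,p]$ congruent to $0$ or $\pm1$ modulo $L$. This interval starts at the beginning of a gap between such integers, so any $p-1$ consecutive integers contain at least $\beta(p)$ of them. It follows that
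$$\beta(p)+\beta(p')\le\beta(p+p'-1),\qquad\beta(p)<3p/L .$$
The divisor $\Delta_m$ has at most a simple zero at $\eps=0$, and has one only if $|m|\equiv0,\pm1\pmod L$. By induction on \eqref{rec}, $c_m$ has a pole of order at most $\beta(|m|)$ for every $m\in\N^{5d}$. The same bound holds for the coefficient $\ell_m(X)$ of $z^m$ in $\sum_jF_j[U_{5d}]X^j$.

\emph{Step 2: the test wave.} The part of $U_{5d+1}$ that is linear in the last variable solves the linearized equation. Therefore
\begin{equation}\label{chains}
c_{(m,1)}=\sum_{0=m^0<\dots<m^q=m}\ \prod_{i=1}^q\frac{\ell_{m^i-m^{i-1}}(\lambda+m^{i-1}\cdot k)}{\Delta_{(m^i,1)}} .
\end{equation}
Let $m$ be the index of a walk of length $B=4l+1$ that uses the edges $4$ and $5$ respectively $l_1$ and $l_2$ times, where $l_1+l_2=l$. Cut each chain in \eqref{chains} at all members that are indices of walks. Along each piece the degree increases by $b|\mu|$ for some integer $b\ge1$, and the piece has a pole of order at most $1+\beta(b|\mu|)$. For $b\le3$ this bound is $1$. For $b\ge4$ it is less than $1+3b/4\le b$. So the order is less than $b$ unless $b=1$.

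Thus $c_{(m,1)}=O(\eps^{-B})$, and only chains that follow a walk edge by edge contribute at this order. Consider the pieces from $m'$ to $m'+\mu^e$, where $e$ starts at $v$. At $\eps=0$ we have $\lambda+m'\cdot k=\lambda_v$ and $\Delta_{(m'+m'',1)}=\Delta_{(m'',1)}(k^*,\lambda_v)$. Hence the sum of these pieces, without their last denominator, tends to $\rho_e=R_{(\mu,1)}(k^e,\lambda_v)$. The point $(k^e,\lambda_v)$ lies on the irreducible hypersurface $\Delta_{(\mu,1)}=0$ and has transcendence degree $d$ over $\Bbbk$. As $(\mu,1)$ is active, $\rho_e\ne0$. There are $\binom l{l_1}$ walks of index $m$, so the coefficient of $\eps^{-B}$ in $c_{(m,1)}$ is
\begin{equation}\label{lead}
\binom l{l_1}\frac{\rho_1^{l+1}\rho_2^l\rho_3^l\rho_4^{l_1}\rho_5^{l_2}}{\prod_{b=1}^B\big(b+(w_0-w_b)\tau\big)} .
\end{equation}

\emph{Step 3: conclusion.} The function \eqref{lead} has a pole at $\tau_0=B/(w_1-w_0)$. Since $w_0,\dots,w_3$ are independent, no factor with $b<B$ vanishes at $\tau_0$. If $(m,1)$ were not active, the denominator of $c_{(m,1)}$ would divide a product of divisors $\Delta_{m'}$ with $m'\le m$ and $\Delta_{(m',1)}$ with $m'<m$. By \eqref{detune} and the sentences following it, their leading coefficients in $\eps$ are nonzero at $\tau_0$. All Laurent coefficients of $c_{(m,1)}$ would then be regular at $\tau_0$, a contradiction.

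So $(m,1)$ is active for $m=\mu^1+l_1C_4+l_2C_5$ and all $l_1,l_2\ge0$, where $C_e=\mu^1+\mu^2+\mu^3+\mu^e$. The two vectors $(C_e\cdot k,C_e\cdot\omega(k))$, $e=4,5$, are linearly independent over $\C(k)$. Hence the points $(m\cdot k,m\cdot\omega(k))$ are the image of $\N^2$ under an invertible affine map, and they lie on no curve. Adding zero entries to $m$ if necessary, we conclude by Proposition \ref{curve}.
\end{proof}

\subsection{Resonances of three and four waves}

Theorem \ref{propagate} requires at least five waves. Shorter resonances can be joined to give longer ones.

\begin{lemma}\label{join}
Let $r\in\{3,4\}$. If $A_r$ has an essential pole, so does $A_{2r-1}$.
\end{lemma}
\begin{proof}
Let $S$ be the polar component, and let $\xi\in S$ have transcendence degree $r-1$ over $\Bbbk$. Any $r-1$ coordinates of $\xi$ are independent. The sum $\xi_0=\sum\xi_i$ is not in $\Bbbk$, since $\sum\omega(\xi_i)$ is not constant on a hyperplane $\sum\xi_i=\text{const}$. Choose $\eta_1,\dots,\eta_{r-2}$ algebraically independent over $\Bbbk(\xi)$, and then $\eta_{r-1}$ with $(\xi_0,\eta)\in S$. This point also has transcendence degree $r-1$, and any $r-2$ of the $\eta_j$ are algebraically independent over $\Bbbk(\xi)$.

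At $(\xi,\eta)$ both $\Delta_{2r-1}$ and $\Delta_r(\xi)$ vanish. We claim that no other $\Delta_T$ does. This is clear if $T$ contains no $\eta_j$. If $T$ contains some but not all of them, then $\Delta_T$ is a nonzero polynomial in these $\eta_j$, because no nonempty partial sum of the $\xi_i$ is zero.

Suppose that $T$ contains all the $\eta_j$ and a proper subset of the $\xi_i$, with sum $\xi'\ne\xi_0$. Put $s=\sum\eta_j$. If $\Delta_T=0$, then $\omega(s+\xi_0)-\omega(s+\xi')\in\Bbbk(\xi)$. So $s$, and with it $\sum\omega(\eta_j)$, is algebraic over $\Bbbk(\xi)$. Applying $\partial/\partial\eta_1$ to both gives $\omega'(\eta_1)=\omega'(\eta_{r-1})$, although $\eta_1,\eta_{r-1}$ are independent. This proves the claim.

Now expand $R_{2r-1}$ by \eqref{rec} and collect the terms with denominator $\Delta_r(\xi)$. We find that $\Delta_r(\xi)R_{2r-1}$ is regular at $(\xi,\eta)$, with value $R_r(\xi)R_r(\xi_0,\eta)$. This value is nonzero, since $S$ is polar and $\Delta_r$ is squarefree. If $A_{2r-1}$ had no essential pole, then $\Delta_r(\xi)A_{2r-1}$ would be regular at this point, and the value would be zero.
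\end{proof}

\section{Building symmetries}\label{building}

Let $\Omega$ be a polynomial of degree $M\ge2$, and define $\Delta_m^\Omega$ like $\Delta_m$, with $\Omega$ in place of $\omega$. An \emph{$r$-approximation} is a polynomial $G$ of degree less than $r$, regular of order $M$ with dispersion law $\Omega$, such that $[F,G]$ has no terms of degree less than $r$. For instance, $\Omega(D)u_0$ is a $2$-approximation. We denote by $H_r$ the $r$-th symbol of $[F,G]$, and by $k^{[m]}$ the list in which $k_i$ is repeated $m_i$ times. Part (a) of the next lemma is the usual recursion of the symbolic method \cite{SW,MNW}.

\begin{lemma}\label{approx}
Let $G$ be an $r$-approximation.
\begin{itemize}
\item[(a)] $H_r$ has degree at most $n+M-1$ in each variable. If $\Delta_r$ divides $H_r$, adding to $G$ the form with symbol $b_r=-H_r/\Delta_r$ gives an $(r+1)$-approximation.
\item[(b)] If $r\ge3$ and $A_r$ has no essential pole, every essential factor of $\Delta_r$ divides $H_r$. If $|m|=r$ and $m$ has at least four nonzero entries but is not active, then $\Delta_m$ divides $H_r(k^{[m]})$.
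\end{itemize}
Moreover, if $F$ has a regular symmetry of order $M\ge2$ with $M\ne n$, then no multi-index is active.
\end{lemma}
\begin{proof}
The derivative of $[F,G]$ with respect to $u_{n+M}$ is $G_MF_n-F_nG_M=0$, which gives the degree bound. Adding a form with symbol $b_r$ changes $H_r$ by $\Delta_rb_r$. Since $\Delta_r$ has degree $n-1$ in each variable, the new form has order at most $M$. This proves (a).

The series $W=G[U]-\partial_\Omega U$ has no linear terms and satisfies $(\partial_\omega-F_*[U])W=[F,G][U]$. Hence it has no terms of degree less than $r$, and for $|m|=r$ we have
$$\Delta_mW_m=H_r(k^{[m]})/m! .$$
Also, $W_m+\Delta_m^\Omega c_m$ is a polynomial in $k$ and in the $c_{m'}$ with $m'<m$. Under the hypotheses of (b), $W_m$ therefore has no pole along the factor in question, and (b) follows.

If $G$ is a symmetry, the same argument gives $W=0$. When $m$ has at least four nonzero entries, $\Delta_m^\Omega c_m$ then has no pole along $\Delta_m=0$. By Lemma \ref{irr}, $\Delta_m^\Omega$ and $\Delta_m$ are irreducible of different degrees. So $m$ is not active.
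\end{proof}

\begin{lemma}\label{start}
If $A_3,A_4,A_5$ have no essential poles, then for each $M=6l+1$, $l\ge1$, there is a $5$-approximation of order $M$.
\end{lemma}
\begin{proof}
At the first step $H_2=-\Delta_2^\Omega a_2$, so we need $b_2=\Delta_2^\Omega A_2$ to be a polynomial. We use the description of the denominator of $A_2$ in Lemma \ref{poles} (see Appendix).

If $\omega$ is not odd, take $\Omega=(\xi-c/2)^M+(c/2)^M$. Then $\xi\eta(\xi+\eta-c)$ divides $\Delta_2^\Omega(\xi,\eta)$. All factors of $\Delta_3$ and $\Delta_4$ are simple and essential, so Lemma \ref{approx} gives the result.

If $\omega$ is odd, take $\Omega=\int_0^\xi(x^3-\gamma x)^{2l}dx$. On the conic $\xi^2+\xi\eta+\eta^2=\gamma$, the polynomial $x^3-\gamma x$ takes the same value at $\xi$, $\eta$ and $-\xi-\eta$. Hence the gradient of $\Delta_2^\Omega$ vanishes on the conic. The conic is connected and symmetric about the origin, and $\Delta_2^\Omega$ is odd. So $\Delta_2^\Omega$ vanishes on it to second order. It is also divisible by $\xi\eta(\xi+\eta)$, and $b_2$ is a polynomial.

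It remains to check that $H_3$ vanishes on the planes $\xi_i+\xi_j=0$. This is done as in \cite{SW,Chen}. Summing over the three pairs $\{i,j\}$, with $h$ the remaining index, we have
$$H_3=-\Delta_3^\Omega a_3+\sum\big(b_2(\xi_i+\xi_j,\xi_h)a_2(\xi_i,\xi_j)-a_2(\xi_i+\xi_j,\xi_h)b_2(\xi_i,\xi_j)\big).$$
At $(\xi,-\xi,\eta)$ the first term is zero. The pairs containing $\eta$ contribute zero, because $\Delta_2(\xi+\eta,-\xi)=-\Delta_2(\xi,\eta)$ and the same holds for $\Delta_2^\Omega$. The last pair contributes $b_2(0,\eta)a_2(\xi,-\xi)-a_2(0,\eta)b_2(\xi,-\xi)$. By Lemma \ref{mean}, $a_2$ vanishes on one of the two lines involved. This line is a simple factor of $\Delta_2$, so $b_2$ vanishes on it as well, and the contribution is zero.
\end{proof}

\begin{lemma}\label{dalg}
If $F$ is differentially algebraic, so is every symmetry $G$ of $F$.
\end{lemma}
\begin{proof}
We use Gabber's theorem \cite{Gabber}: if a filtered $\mathbb Q$-algebra has a commutative noetherian graded ring, then the radical of the ideal of principal symbols of any left ideal is closed under the Poisson bracket.

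Let $G$ depend on $u_0,\dots,u_M$. Let $K$ be the field generated over $\C$ by the $u_j$ and by $F$ with all its partial derivatives. Consider the annihilator of $G$ in $K[\partial_{u_0},\dots,\partial_{u_{M+n}}]$, and let $\zeta_j$ be the principal symbol of $\partial_{u_j}$. The radical $I$ of the ideal of principal symbols contains $\zeta_j$ for $j>M$. The equation $F_*(G)=V_F(G)$ has principal symbol $F_n\sigma^n$, where $\sigma=\sum_ju_{j+1}\zeta_j$. Thus $\sigma\in I$. As $\{\zeta_{j+1},\sigma\}=\zeta_j$, every $\zeta_j$ lies in $I$. Hence the partial derivatives of $G$ span a finite dimensional space over $K$. Only finitely many $u_j$ are involved, so $G$ is differentially algebraic.
\end{proof}

\begin{theorem}\label{main}
Let $F$ be regular of order $n\ge2$ and differentially algebraic. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $F$ is integrable.
\item[(ii)] Any finitely many complex numbers occur among the exponents of a differentially algebraic differential constraint for $F$.
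\item[(iii)] $U_N$ is algebraically constrained for every $N$ and every non-resonant $k$.
\item[(iv)] $U_N$ is algebraically constrained for some $N\ge5n+106$ and some generic $k$.
\item[(v)] $F$ has pairwise commuting regular symmetries of all the orders $6l+1$, $l\ge1$.
\end{itemize}
The implication from (iv) to (v) holds even if $F$ is not differentially algebraic.
\end{theorem}
\begin{proof}
Assume (i), and let $k_1,\dots,k_N$ be given. Take $N+1$ regular symmetries of distinct orders. Some nontrivial combination $G$ of them has a dispersion law that vanishes at every $k_i$. It is regular and satisfies $V_F(G)=F_*(G)$, so Lemma \ref{dalg} gives (ii). Proposition \ref{contains} shows that (ii) implies (iii). Clearly (iii) implies (iv), and (v) implies (i).

Assume (iv). Since $N\ge5(n+21)+1$, Theorem \ref{propagate} gives the following statement.
\begin{itemize}
\item[($*$)] If $\mu$ has between $4$ and $n+21$ nonzero entries, one of them equal to $1$, then $(\mu,1)$ is not active.
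\end{itemize}
In particular $A_5$ and $A_7$ have no essential poles. By Lemma \ref{join}, neither have $A_3$ and $A_4$. So Lemma \ref{start} applies.

Take $M\in\{7,13\}$ with $M\ne n$. We claim that every $r$-approximation of order $M$ with $r\ge5$ can be extended. Suppose that $\Delta_r$ does not divide $H_r$. Call the variables $\xi_1,\dots,\xi_{r-1},\lambda$ and put $s=\sum\xi_i$. As a polynomial in $\lambda$, $\Delta_r$ has leading term $-ns\lambda^{n-1}$. Dividing in $M+1$ steps, we obtain
$$s^{M+1}H_r=Q\Delta_r+E,\qquad\deg_\lambda E<n-1 .$$
The remainder $E$ is symmetric in the $\xi_i$, and it is nonzero because $\Delta_r$ is irreducible. Each step raises the joint degree in $(\xi_i,\lambda)$ by at most one. Hence
$$\deg_{\xi_i}E\le2(n+M-1)+M+1<2d,\qquad\text{where }d=n+20 .$$

A nonzero coefficient of $E$ with respect to $\lambda$ is thus the symbol of a nonzero form in $u_0,\dots,u_{2d-1}$. The functions $\sum_{i\le d}z_ik_i^j$, $0\le j<2d$, are algebraically independent, since their Jacobian is $\pm z_1\cdots z_d$ times a confluent Vandermonde determinant. So this form does not vanish on $z_1+\dots+z_d$. In other words, $E(k^{[\mu]},\lambda)\ne0$ for some $\mu\in\N^d$ with $|\mu|=r-1$. This remains true when an entry of $\mu$ is split in two, so we may assume that $\mu$ is as in ($*$). By Lemma \ref{approx}(b), $\Delta_{(\mu,1)}$ divides $H_r(k^{[\mu]},\lambda)$, and hence also $E(k^{[\mu]},\lambda)$. The degrees in $\lambda$ make this impossible, and the claim is proved.

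Letting $r\to\infty$, we obtain a regular symmetry of order $M\ne n$. By Lemma \ref{approx}, no multi-index at all is active. The same lemma now extends each approximation of Lemma \ref{start} to a symmetry. The bracket of two of these is a symmetry without constant or linear terms. Its first nonzero symbol $b_r$ would satisfy $\Delta_rb_r=0$, so the bracket vanishes.
\end{proof}

For the equations usually considered in the symmetry approach, the conclusion holds with polynomial symmetries. The case where $f$ does not involve $u_{n-1}$ is treated in \cite{Chen}.

\begin{proposition}
If $F=u_n+f(u_0,\dots,u_{n-1})$ is an integrable polynomial, it has polynomial symmetries of arbitrarily high order.
\end{proposition}
\begin{proof}
Linearizing $[F,G]=0$ gives $V_F(G_*)-V_G(F_*)=[F_*,G_*]$. For $j\ge1$, the coefficient of $D^{n+j-1}$ expresses $nD(G_j)$ polynomially through $F$, the $G_i$ with $i>j$, and their derivatives. The operator $D$ preserves degrees and is injective in positive degree. By descending induction, $G_j$ is a polynomial for every $j\ge1$.

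So $G$ is the sum of a polynomial and a series $g(u_0)$, and $[F,g]$ is a polynomial. Its coefficient of $u_1^n$ shows that $\mathcal Lg\in\C[u_0]$, where $\mathcal L=\partial_{u_0}^n+\cdots$ has polynomial coefficients and depends only on $F$. Such an operator has finite dimensional kernel, and $\mathcal L\,\C[u_0]$ has finite codimension in $\C[u_0]$. Hence the polynomial symmetries have finite codimension among all symmetries.
\end{proof}

\begin{remark}
Let $G^1,\dots,G^s$ be regular symmetries with dispersion laws $\Omega_i$. We have seen that $G^i[U]=\partial_{\Omega_i}U$. So $U_N$ is a reduction function, in the sense of \cite{DM}, for the equation $u_t=\sum_ic^i(t)G^i$ with arbitrary $c^i(t)$. The reduced system is $\dot z_j=\sum_ic^i(t)\Omega_i(k_j)z_j$.
\end{remark}

\section{Examples}\label{examples}

\subsection{Some classical equations}

For a given equation a short computation usually gives a much smaller $N$. By Lemma \ref{join} and Theorem \ref{propagate}, an essential pole of $A_3$ excludes \eqref{ode} for generic $k$ and $N\ge21$. An essential pole of $A_4$ does so for $N\ge31$.

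For the Fisher--KPP equation $u_t=u_2+u-u^2$ and the time-reversed Kuramoto--Sivashinsky equation $u_t=u_4+u_2+uu_1$ we have, respectively,
$$A_2=\frac{2}{2\xi\eta-1},\qquad A_2=-\frac{\xi+\eta}{2\xi\eta(2\xi^2+3\xi\eta+2\eta^2+1)} .$$
By Lemma \ref{poles}, $A_3$ has an essential pole in both cases. The same holds for the Allen--Cahn equation $u_t=u_2+u-u^3$, where $A_3=-6/\Delta_3$.

For the generalized KdV equation $u_t=u_3+u^pu_1$ and $|m|=p+1$, we have $c_m=p!\,(m\cdot k)/(m!\,\Delta_m)$. If $p=3$, then $A_4$ has an essential pole. If $p\ge4$, Theorem \ref{propagate} applies with $\mu=(1,1,1,p-3)$. For all these equations, the generic $N$-soliton with $N\ge31$ satisfies no algebraic ODE in $x$.

\subsection{The number of solitons must grow with the order}

Let $n\ge6$ and $N=\lfloor n/2\rfloor$, and consider
$$u_t=u_n+\det(u_{i+j})_{0\le i,j\le N}.$$
The determinant vanishes on sums of $N$ exponentials, so $U_N=z_1+\dots+z_N$. However, $A_{N+1}=\prod_{i<j}(\xi_i-\xi_j)^2/\Delta_{N+1}$ has an essential pole. By Lemma \ref{approx}, the equation is not integrable. Thus the best possible threshold in Theorem \ref{main} lies between $n/2$ and $5n+106$. In particular, no three-soliton test is valid for general evolution equations.

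\subsection{A two-component system}

The Bakirov system $u_t=u_4+v^2$, $v_t=\frac15v_4$ has only one higher symmetry \cite{BSW}. Its multi-solitons are polynomials of degree two in the exponentials. So Theorem \ref{main} does not extend to arbitrary systems.

\section{Appendix}\label{appendix}

Here we prove the two facts about quadratic terms used in Lemma \ref{start}. The first rests on the cancellation of poles between different channels, an idea familiar from two-dimensional field theory (see \cite{DP}).

\begin{lemma}\label{poles}
Suppose that $A_3$ has no essential pole, and let $q$ be the denominator of $A_2(\xi,\eta)$ in lowest terms. If $\omega$ is not odd, then $q$ divides $\xi\eta(\xi+\eta-c)$ for some $c\in\C$. If $\omega$ is odd, then $q$ divides $\xi\eta(\xi+\eta)(\xi^2+\xi\eta+\eta^2-\gamma)^2$ for some $\gamma\in\C$.
\end{lemma}
\begin{proof}
The top form $\xi^n+\eta^n-(\xi+\eta)^n$ of $\Delta_2$ has no triple factor, and it contains each of $\xi$, $\eta$, $\xi+\eta$ at most once. A component of $\Delta_2=0$ on which $\xi$, $\eta$ or $\xi+\eta$ is constant is an axis or a line $\xi+\eta=c$. There is at most one line of the latter kind, and the case $c=0$ occurs exactly when $\omega$ is odd.

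Let $Z$ be the symmetric curve $q=0$, and let $Z'$ be the union of its components other than these lines. Assume that $Z'$ is nonempty. It suffices to show that $\omega$ is odd and that $Z'$ is the conic in the statement. We use nonconstant points of $Z'$ with coordinates in the field of Puiseux series in $1/t$, where $t\to\infty$.

\emph{Step 1: cancellation.} Let $(\xi_1,\xi_2)$ and $(\xi_0,\xi_3)$ be such points, with $\xi_0=\xi_1+\xi_2$. We claim that, for some ordering $(i,j)$ of $(1,2)$,
\begin{equation}\label{alt}
\text{either $\omega$ is odd and $\xi_3=-\xi_i$, or both $(\xi_i,\xi_3)$ and $(\xi_i+\xi_3,\xi_j)$ lie on $Z$.}
\end{equation}
Suppose not. Let $\mathcal O$ be the ring of rational functions of $x_1,x_2,x_3$ that are regular at $(\xi_1,\xi_2,\xi_3)$. All factors of $\Delta_3$ that vanish at this point are essential. By \eqref{rec} we have $\Delta_3A_3=a_3+E_{12}+E_{13}+E_{23}$, where
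$$E_{ij}=A_2(x_i,x_j)\,a_2(x_i+x_j,x_h)=\big(\Delta_3A_2(x_i,x_j)-a_2(x_i,x_j)\big)A_2(x_i+x_j,x_h).$$
Using one of these two expressions for each of $E_{13}$ and $E_{23}$, we obtain $E_{12}=\Delta_3Y+g$. Here $g\in\mathcal O$, and $Y$ has no pole along the factors of $\Delta_3$ that vanish at the point. Since $q(x_1,x_2)E_{12}\in\mathcal O$, unique factorization gives $q(x_1,x_2)Y\in\mathcal O$.

Multiply the identity by $q(x_1,x_2)$ and put $(x_1,x_2)=(\xi_1,\xi_2)$. Then $\Delta_3$ becomes $\Delta_2(\xi_0,x_3)$, and we find that $A_2(\xi_0,x_3)$ is regular at $x_3=\xi_3$. This is impossible, because the numerator of $A_2$ vanishes at no nonconstant point of $Z$.

\emph{Step 2: degenerate directions at infinity.} For unbounded $\xi$, the equation $\Delta_2(\xi,\eta)=0$ has exactly one root $\eta=\varphi(\xi)$ with $\eta=o(\xi)$. It is zero if $\omega(0)=0$. Otherwise it is a Laurent series with leading term $\omega(0)/(n\xi^{n-1})$.

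Suppose that this branch lies on $Z'$, so that $\omega(0)\ne0$. Take $\xi_1=t$, $\xi_2=\varphi(t)$ and $\xi_3=\varphi(\xi_0)$. Then $\xi_3\ne\varphi(\xi_1)$, so $(\xi_1,\xi_3)\notin Z$. Also $(\xi_2,\xi_3)\notin Z$, because $\Delta_2(0,0)\ne0$. This contradicts \eqref{alt}. By symmetry, at every unbounded point of $Z'$ the ratio $\eta/\xi$ has a finite nonzero limit, which we call a \emph{slope}.

Suppose that $(\xi_1,\xi_2)$ has slope $-1$. Then $\xi_0=o(\xi_1)$, and any $\xi_3$ with $(\xi_0,\xi_3)\in Z'$ is nonzero and $o(\xi_1)$. This again contradicts \eqref{alt}.

\emph{Step 3: the slopes.} The set $\Sigma$ of slopes is finite, nonempty and closed under inversion. Each $a\in\Sigma$ satisfies $a\ne0,-1$ and $(1+a)^n=1+a^n$, so $n\ge3$. For $a,b\in\Sigma$ we can take $\xi_1=t$, $\xi_2\sim at$ and $\xi_3\sim b(1+a)t$. Then \eqref{alt} becomes
\begin{equation}\label{alt2}
\text{either $\xi_3=c-\xi_i$, or both $(\xi_i,\xi_3)$ and $(\xi_i+\xi_3,\xi_j)$ lie on $Z'$,}
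\end{equation}
where in the first case the line $\xi+\eta=c$ is a component of $\Delta_2=0$. In particular
\begin{equation}\label{incl}
b(1+a)\in\{-1,-a\}\cup\Sigma\cup a\Sigma .
\end{equation}

If $\rho=1+a$ is a root of unity, then $a^2+a+1=0$. Indeed, $(\rho-1)^n=\rho^n-1$ gives $0<|\rho-1|^2<2$ for all conjugates of $\rho$. The algebraic integer $1-\rho-\rho^{-1}$ therefore has all its conjugates in $(-1,1)$, and so it vanishes.

Consider the multiplicative group generated by $-1$ and all $a,1+a$ with $a\in\Sigma$. Let $\nu$ be a homomorphism from this group to $\mathbb R$ whose kernel is the torsion subgroup, and put $h=\max\nu(\Sigma)=-\min\nu(\Sigma)$. Taking $\nu(b)=\pm h$ in \eqref{incl}, we see that $\nu(1+a)$ lies between $0$ and $\nu(a)$. If it equals an endpoint, then $1+a$ or $1+a^{-1}$ is a root of unity. In that case $a^2+a+1=0$ and $\nu(a)=0$.

Suppose that $h>0$, and take $a=b$ with $\nu(a)=h$. Then $\nu(1+a)>0$ and $\nu(a(1+a))>h$, so only the second case of \eqref{alt2} with $i=2$ is possible. Thus $1+a\in\Sigma$, which gives $\nu(2+a)>0$. Also $a(2+a)\in\Sigma$, which contradicts the definition of $h$. Hence $h=0$, and $\Sigma=\{\zeta,\zeta^2\}$ with $\zeta=e^{2\pi i/3}$.

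\emph{Step 4: the conic.} Take $a=\zeta$. For either value of $b$, the ratios $\xi_3/\xi_i$ tend to elements of $\{-1,-\zeta,-\zeta^2\}$, which are not slopes. So the first case of \eqref{alt2} always holds, and the fibre of $Z'$ over $\xi_0$ is $\{c-\xi_1,c-\xi_2\}$. Therefore $Z'$ is a conic $\xi^2+\xi\eta+\eta^2+\kappa(\xi+\eta)=\gamma$.

The product of the two roots over $\xi_0$ is $\xi_0^2+\kappa\xi_0-\gamma=\xi_1\xi_2$. Comparing with $(c-\xi_1)(c-\xi_2)$ gives $c=0$, so $\omega$ is odd. The sum of the roots then gives $\kappa=0$.
\end{proof}

\begin{lemma}\label{mean}
If $\omega$ is odd and $A_3,A_4,A_5$ have no essential poles, then $a_2(\xi,-\xi)\equiv0$ or $a_2(0,\eta)\equiv0$.
\end{lemma}
\begin{proof}
Suppose that $\alpha=a_2(\xi,-\xi)$ and $\delta(\eta)=a_2(0,\eta)$ are both nonzero polynomials. We evaluate $A_5$ at
$$\xi+\eps x_1,\quad\xi+\eps x_2,\quad-\xi+\eps y_1,\quad-\xi+\eps y_2,\quad\lambda$$
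and expand in $\eps$. We label these arguments by $x_1,x_2,y_1,y_2,\lambda$. Put $w=\omega'(\xi)-\omega'(0)$, $\tilde w=\omega'(\xi)-\omega'(\lambda)$ and $s=x_1+x_2+y_1+y_2$. The divisors $\Delta_T$ that vanish at $\eps=0$ have the following leading terms:
$$\begin{array}{llll}
\{x_i,y_j\}:&\eps w(x_i+y_j),&\{x_i,y_j,\lambda\}:&\eps\tilde w(x_i+y_j),\\
\{x_1,x_2,y_j\}:&-\eps^2\omega''(\xi)(x_1+y_j)(x_2+y_j),&\{x_i,y_1,y_2\}:&\eps^2\omega''(\xi)(x_i+y_1)(x_i+y_2),\\
\{x_1,x_2,y_1,y_2\}:&\eps ws,&\text{all five}:&\eps\tilde ws .
\end{array}$$

Let $g(a,b)=(a+b)/(ab)^2$. By \eqref{rec}, the leading term of $A_2$ on $\{x_i,y_j\}$ is $\alpha/(\eps w(x_i+y_j))$. On the two kinds of triples in the second row, the coefficients of $\eps^{-3}$ in $A_3$ are
$$-\frac{\alpha\,\delta(\xi)}{w\,\omega''(\xi)}\,g(x_1+y_j,x_2+y_j)\qquad\text{and}\qquad\frac{\alpha\,\delta(-\xi)}{w\,\omega''(\xi)}\,g(x_i+y_1,x_i+y_2).$$
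On the first four arguments, $\Delta_4A_4$ is $\alpha$ times the sum of these four functions $A_3$, up to $O(\eps^{-2})$. On a set consisting of $\lambda$ and one, two or three other arguments, the corresponding function is $O(1)$, $O(\eps^{-2})$ or $O(\eps^{-3})$ respectively. Hence $\Delta_5A_5=\delta(\lambda)A_4+O(\eps^{-3})$. With $a=x_1+y_1$ and $b=x_2+y_1$ we obtain
$$A_5=-\frac{\alpha^2\delta(\lambda)}{w^2\tilde w\,\omega''(\xi)}\,\frac{\Theta}{s^2}\,\eps^{-5}+O(\eps^{-4}),$$
where
$$\Theta=\delta(\xi)\big(g(a,b)+g(s-a,s-b)\big)-\delta(-\xi)\big(g(a,s-b)+g(b,s-a)\big).$$

By the hypothesis, the denominator of $A_5$ divides a product of divisors $\Delta_T$ with $|T|=2$. So no Laurent coefficient of $A_5$ has a pole along $s=0$, and $\Theta$ must vanish there to second order. But
$$\partial_s\Theta|_{s=0}=-\frac2{a^3b^3}\Big(\delta(\xi)(a^2+ab+b^2)+\delta(-\xi)(a^2-ab+b^2)\Big),$$
which vanishes identically only if $\delta=0$. This is a contradiction.
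\end{proof}

\end{document}
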